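\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\OmE}{\Omega_\eps}
\newcommand{\Ys}{Y^{\ast}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Bh}{B^{\rm hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

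\title[Sharp bulk--surface spectral asymptotics]{Sharp spectral asymptotics for indefinite bulk--surface problems in perforated Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35P15, 35J25, 47A75}
\keywords{Periodic homogenization; indefinite weight; Steklov condition; Lipschitz domain; boundary layer}

\begin{document}

\begin{abstract}
We consider an eigenvalue problem in a periodically perforated domain whose mass changes sign and is carried both by the solid and by the boundaries of the holes. For bounded measurable coefficients, Lipschitz holes and a Lipschitz outer boundary, we prove error estimates that are uniform in the eigenvalue index, together with $O(\eps)$ estimates for resolvents and eigenspaces. The relative error of the $k$th shifted eigenvalue is $O(\eps+\eps^2\mu_k)$ when the mean mass is nonzero, where $\mu_k$ is the homogenized eigenvalue, and both terms are sharp. If the outer normal is irrational almost everywhere, we also identify the next term of every eigenvalue in all regimes. This term need not exist without that condition. The results answer three questions of Douanla.
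\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and problem setting}

If a porous body produces or absorbs heat both in its solid part and on its pore walls, the linearized stability problem contains the spectral parameter twice, with weights of variable sign. Douanla \cite{Douanla} recently homogenized this problem for periodic pores. Under regularity assumptions he obtained an $O(\eps)$ error for each fixed eigenvalue cluster. He left three questions open \cite[Section~5]{Douanla}: to find the next term in the critical regime, to weaken the regularity assumptions, and to obtain estimates uniform in the index or in resolvent norm. We answer all three, in the setting of \cite{Douanla}.

Let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain with outer normal $n$. Let $T\Subset Y=(0,1)^N$ be a Lipschitz domain for which $\Ys=Y\setminus\overline T$ is connected. Put $\Gamma=\partial T$, $\W=\R^N\setminus(\Z^N+\overline T)$ and $\OmE=\Om\cap\eps\W$. A cell $\eps(k+Y)$, $k\in\Z^N$, is \emph{complete} if its closure lies in $\Om$. The boundaries of the holes of complete cells form the set $\Gamma_\eps$. With $g^\eps(x)=g(x/\eps)$, and $\partial_A$ the outer conormal derivative, the problem is
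\begin{equation}\label{eq:P}
 -\Div(A^\eps\nabla u)=\lambda q^\eps u\ \text{ in }\OmE,\qquad
 \partial_Au=\eps\lambda\rho^\eps u\ \text{ on }\Gamma_\eps,\qquad
 u=0\ \text{ on }\partial\OmE\setminus\Gamma_\eps.
\end{equation}
We assume the following throughout.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=1.2cm]
\item \textbf{Diffusion.} The matrix $A$ is periodic, measurable, real, symmetric, bounded and uniformly elliptic.
\item \textbf{Indefinite mass.} The densities $q\in L^\infty(\W)$ and $\rho\in L^\infty(\partial\W)$ are real and periodic, and the measure $q\,dy+\rho\,dS$ takes both signs.
\end{enumerate}
The rates in \cite{Douanla} require two more hypotheses, which we never use: (H3), that $A$ and $\rho$ are H\"older continuous and $\Gamma\in C^{2,\alpha}$; and (H4), that $\Om$ is $C^{1,1}$ or convex. For the next-order terms only, we need the following condition.
\begin{enumerate}[label=\textup{(H5)},leftmargin=1.2cm]
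\item \textbf{Irrational normal.} For almost every $x\in\partial\Om$, the vector $n(x)$ is not a multiple of an integer vector.
\end{enumerate}
This holds for strictly convex domains and, by Fubini's theorem, for almost every rotation of any Lipschitz domain.

Let $O_\eps$ be $\Om$ minus the closed holes of the incomplete cells. The energy space $V_\eps$ consists of the restrictions to $\OmE$ of functions in $H_0^1(O_\eps)$; it coincides with that of \cite{Douanla}. Problem \eqref{eq:P} means $a_\eps(u,v)=\lambda b_\eps(u,v)$ for all $v\in V_\eps$, where
\[
 a_\eps(u,v)=\int_{\OmE}A^\eps\nabla u\cdot\nabla v,\qquad
 b_\eps(u,v)=\int_{\OmE}q^\eps uv+\eps\int_{\Gamma_\eps}\rho^\eps uv\,dS.
\]
The cell forms on the periodic space $H^1_\#(\Ys)$ are $a_Y(u,v)=\int_{\Ys}A\nabla u\cdot\nabla v$ and $b_Y(u,v)=\int_{\Ys}quv+\int_\Gamma\rho uv\,dS$. For any form we write $a(u)=a(u,u)$. By \cite[Proposition~2.14]{Douanla}, $b_Y$ takes both signs, and for small $\eps$ the spectrum consists of two unbounded sequences
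\[
 \cdots\le\lambda_{\eps,2}^-\le\lambda_{\eps,1}^-<0<\lambda_{\eps,1}^+\le\lambda_{\eps,2}^+\le\cdots.
\]
The effective mass is $m=b_Y(1)$, and the case $m=0$ is called \emph{critical}.

\subsection{Literature review}

The three regimes $m>0$, $m<0$ and $m=0$ were described, with $O(\eps^{1/2})$ errors, by Nazarov--Pankratova--Piatnitski \cite{NPP} for a bulk weight and by Chiad\`o Piat--Nazarov--Piatnitski \cite{CNP} for a surface weight. For \eqref{eq:P}, the limit problems and the fixed-cluster $O(\eps)$ rates under (H1)--(H4) are due to Douanla \cite{Douanla}.

Much more is known for positive weights, but the results below also appear to be new for scalar equations with unit weight and no holes (Remark~\ref{rem:noholes}). In that setting Kenig--Lin--Shen \cite{KLS13} proved $|\mu_{\eps,k}-\mu_k|\le C\eps\mu_k^{3/2}$ in $C^{1,1}$ or convex domains. In Lipschitz domains, the best resolvent rates we know of are $\eps|\log\eps|^{1/2+}$ for H\"older coefficients \cite{KLS12} and $\eps|\log\eps|$ for measurable ones \cite{Xu}. Shen \cite{Shen} obtains the rate $\eps$ when the homogenized solution belongs to $H^2$. These papers also treat systems, which we do not. For Dirichlet holes in $C^3$ domains, Shen--Zhuge \cite{SZ} obtain optimal rates in $\eps$ with constants polynomial in $k$.

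The first-order correction to Dirichlet eigenvalues without holes was studied by Moskow--Vogelius \cite{MV} in rational polygons, where it depends on the subsequence. Prange \cite{Prange} and Zhuge \cite{Zhuge} obtained it for the mean of a cluster, with a rate for the remainder. They assume smooth coefficients, and domains that are smooth and strictly convex, of finite type, or Diophantine polygons. Their work rests on the boundary-layer theory of G\'erard-Varet--Masmoudi \cite{GM}; see \cite{Moskow} for recent work on the homogenized boundary data. Conditions like (H5) appear in the study of oscillating Dirichlet data \cite{Feldman,KLSh}.

\subsection{Main results}

A \emph{positive pair} $(B,p)$ consists of a matrix $B$ as in (H1) and a periodic weight $p$, bounded above and below by positive constants in $\Ys$, with $\int_{\Ys}p=1$. Both are extended by zero to the holes. For $\xi\in\R^N$ define $\chi_\xi=\sum_j\xi_j\chi^j\in H^1_\#(\Ys)$, its flux $J_\xi=B(\xi+\nabla\chi_\xi)$, and $\Bh$ by
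\[
 \int_{\Ys}J_\xi\cdot\nabla\psi=0\quad\forall\psi\in H^1_\#(\Ys),\qquad
 \int_{\Ys}p\chi_\xi=0,\qquad \Bh\xi=\int_{\Ys}J_\xi .
\]
The homogenized operator is $\cL=-\Div(\Bh\nabla\cdot)$ on $H^1_0(\Om)$. A \emph{cluster} is the set of all indices $k,\dots,k+r-1$ of one eigenvalue $\mu$ of $\cL$, and $E$ denotes its eigenspace.

We next attach a surface energy to the pair. For a unit vector $n$, $s>0$ and $y\in Y$, set
\[
 \nabla_n=\nabla_y-n\,\partial_s,\qquad
 \fa_n(V)=\int_0^\infty\!\!\int_{\Ys}B\nabla_nV\cdot\nabla_nV\,dy\,ds,\qquad
 h_n(s,y)=s+n\cdot y-\max_{z\in\overline Y}n\cdot z.
\]
Let $\mathcal D_n$ be the space of $V\in C_c^\infty((0,\infty)\times\T^N)$ that vanish near $\{y\in\overline T,\ h_n\le0\}$. This set represents the holes of incomplete cells. Put $s_0=3\sqrt N$, and fix a smooth function $0\le\zeta(s)\le1$ equal to $0$ for $s\le s_0$ and to $1$ for $s\ge s_0+1$. Define
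\begin{equation}\label{eq:gamma}
 \gamma(n)=\mathsf e(n)-\mathsf c(n),\qquad
 \mathsf e(n)=\inf_{V\in\mathcal D_n}\fa_n\bigl((1-\zeta)(s-\chi_n)+V\bigr),\qquad
 \mathsf c(n)=\int_{\Ys}\chi_n\,J_n\cdot n .
\end{equation}

The pairs relevant to \eqref{eq:P} come from cell ground states. Let $\langle\cdot\rangle$ be the mean over $\Ys$. For $t\in\R$ set
\begin{equation}\label{eq:G}
 G(t)=\max\bigl\{t\,b_Y(\theta)-a_Y(\theta):\ \theta\in H^1_\#(\Ys),\ \langle\theta^2\rangle=1\bigr\},
\end{equation}
and let $\theta_t>0$ be the maximizer. By Lemma~\ref{lem:ground}, $(A_t,p_t)=(\theta_t^2A,\theta_t^2/|\Ys|)$ is a positive pair, and $\{G\le0\}$ is an interval $[t_-,t_+]$ containing $0$. For $\sigma=\pm$, let $\cL_\sigma$, $(\mu_k^\sigma)_{k\ge1}$ and $\gamma_\sigma$ be the operator, eigenvalues and surface energy of the pair at $t=t_\sigma$. Put
\[
 m_\sigma=b_Y(\theta_{t_\sigma}),\qquad Q_\sigma(\phi)=\int_{\partial\Om}\gamma_\sigma(n)\,|\partial_n\phi|^2\,dS .
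\]
Eigenfunctions of $\cL_\sigma$ satisfy $\partial_n\phi\in L^2(\partial\Om)$; see Section~\ref{sec:eigen}. If $m>0$, then $t_+=0$, $\theta_0=1$ and $m_+=m$ describe the regular branch of \cite{Douanla}. The factorized branch corresponds to $t_-<0$, which is the first negative cell eigenvalue. If $m<0$ the roles are exchanged.

We begin with the noncritical regimes.

\begin{theorem}\label{thm:noncritical}
Assume \textup{(H1)--(H2)} and $m\ne0$. There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, $\sigma=\pm$ and all $k\ge1$,
\begin{equation}\label{eq:main1}
 \left|\frac1{\lambda_{\eps,k}^\sigma-t_\sigma\eps^{-2}}-\frac{m_\sigma}{\mu_k^\sigma}\right|
 \le C\Bigl(\frac{\eps}{\mu_k^\sigma}+\eps^2\Bigr).
\end{equation}
In particular, whenever $\eps^2\mu_k^\sigma$ is below a fixed constant,
\[
 \Bigl|\lambda_{\eps,k}^\sigma-\frac{t_\sigma}{\eps^2}-\frac{\mu_k^\sigma}{m_\sigma}\Bigr|
 \le C\bigl(\eps\mu_k^\sigma+\eps^2(\mu_k^\sigma)^2\bigr).
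\]
If \textup{(H5)} also holds, then for every cluster of $\cL_\sigma$,
\begin{equation}\label{eq:main1b}
 \lambda_{\eps,k+i-1}^\sigma=\frac{t_\sigma}{\eps^2}+\frac{\mu+\eps\omega_i}{m_\sigma}+o(\eps),\qquad1\le i\le r,
\end{equation}
where $\omega_1\le\dots\le\omega_r$ are the eigenvalues of $Q_\sigma$ on $E$ relative to the $L^2(\Om)$ norm.
\end{theorem}

If $m=0$, then $t_\pm=0$ and we drop $\sigma$ from $\cL_\sigma$, $\mu_k^\sigma$ and $Q_\sigma$. Let $\chi^0\in H^1_\#(\Ys)$ solve $a_Y(\chi^0,\cdot)=b_Y(1,\cdot)$ with $\langle\chi^0\rangle=0$. With $\chi_\xi$ the correctors of $A$, define
\[
 \nu^2=a_Y(\chi^0),\qquad \varkappa=b_Y(\chi^0),\qquad
 A^{(1)}\xi\cdot\xi=2\int_{\Ys}\chi^0A(\xi+\nabla\chi_\xi)\cdot(\xi+\nabla\chi_\xi),\qquad
 \Lambda_k^\sigma=\frac{\sigma\sqrt{\mu_k}}{\nu}.
\]

\begin{theorem}\label{thm:critical}
Assume \textup{(H1)--(H2)} and $m=0$. There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, $\sigma=\pm$ and all $k\ge1$,
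\begin{equation}\label{eq:main2}
 \Bigl|\frac1{\eps\lambda_{\eps,k}^\sigma}-\frac1{\Lambda_k^\sigma}\Bigr|\le C\eps .
\end{equation}
If \textup{(H5)} also holds, then for every cluster of $\cL$, with $\Lambda=\Lambda_k^\sigma$,
\begin{equation}\label{eq:main2b}
 \lambda_{\eps,k+i-1}^\sigma=\frac\Lambda\eps+\frac{\omega_i^\sigma-\varkappa\Lambda^3}{2\nu^2\Lambda}+o(1),\qquad1\le i\le r,
\end{equation}
where $\omega_1^\sigma\le\dots\le\omega_r^\sigma$ are the eigenvalues on $E$ of the form $\Lambda\int_\Om A^{(1)}\nabla\phi\cdot\nabla\phi+Q(\phi)$.
\end{theorem}

Resolvents and eigenspaces can be treated in all regimes at once. Write $\Theta_\eps=\theta_{t_\sigma}^\eps$.

\begin{theorem}\label{thm:resolvent}
Assume \textup{(H1)--(H2)} and fix $\sigma=\pm$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix $z\in\R\setminus\operatorname{Spec}\cL_\sigma$. Put $\lambda=t_\sigma\eps^{-2}+z/m_\sigma$ if $m\neq0$. If $m=0$, take $z\ge0$ and $\lambda=\sigma\sqrt z/(\nu\eps)$. For small $\eps$ and every $f\in L^2(\OmE)$, extended by zero, the equation $(a_\eps-\lambda b_\eps)(u,v)=\int fv$ for all $v\in V_\eps$ has a unique solution $u\in V_\eps$, and
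\[
 \|u-\Theta_\eps(\cL_\sigma-z)^{-1}(\Theta_\eps f)\|_{L^2(\OmE)}\le C_z\,\eps\|f\|_{L^2(\OmE)} .
\]
\item Fix a cluster. Let $u_1,\dots,u_r$ be $b_\eps$-orthogonal eigenfunctions for $\lambda^\sigma_{\eps,k},\dots,\lambda^\sigma_{\eps,k+r-1}$ with $\int_{\OmE}u_i^2=|\Ys|$. There is an $L^2(\Om)$-orthonormal basis $(\phi_{\eps,i})$ of $E$ such that $\|u_i-\Theta_\eps\phi_{\eps,i}\|_{L^2(\OmE)}\le C_k\eps$.
\end{enumerate}
\end{theorem}

Finally, neither term in \eqref{eq:main1} can be improved, and (H5) cannot be omitted.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Om$ is a ball, then $Q_\sigma>0$ on the first eigenspace, for all data satisfying \textup{(H1)--(H2)}. Thus, for $k=1$, the term of order $\eps$ in \eqref{eq:main1b} is nonzero, and the constant term in \eqref{eq:main2b} is nonzero for at least one sign.
\item For every $\Om$, $T$ and $A$ there are densities with $m>0$ such that
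\[
 \liminf\eps^{-2}\bigl|1/\lambda_{\eps,k}^+-m/\mu_k^+\bigr|>0
\]
along every sequence $(\eps,k)$ with $\eps\mu_k^+\to\infty$ and $\eps^2\mu_k^+\to0$.
\item If $\Om=(0,1)^N$ and $m\ne0$, then $\eps^{-1}(\lambda_{\eps,1}^\sigma-t_\sigma\eps^{-2}-\mu_1^\sigma/m_\sigma)$ has no limit as $\eps\to0$.
\end{enumerate}
\end{theorem}

\subsection{Ideas of the proofs and organization}

There are three steps. First, we factor out the ground state at $t=\eps^2\lambda$, a value that depends on the unknown eigenvalue. Every regime then reduces to one scalar equation involving a problem with positive weight. This combines the classical factorization \cite{Douanla,NPP,Vanninathan} with the eigencurve method for indefinite weights \cite{HessKato}.

Second, we compare energies directly, which avoids any $H^2$ estimate. We construct maps between the microscopic and homogenized spaces on $\R^N$, in both directions. They do not increase the energy, lose mass only at order $\eps^2$, and move supports by $O(\eps)$. They rely on the evenness of the first Bloch eigenvalue \cite{COV} and on iterated Steklov smoothing \cite{ZP}. A deformation of size $\eps$ then restores the Dirichlet condition, in the spirit of the domain perturbation estimates of \cite{SS}.

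Third, the next term is a minimal boundary-layer energy. We compute it by two-scale convergence \cite{Allaire,Nguetseng} in a strip of width $\eps$. A boundary-layer version of two-scale convergence for flat faces appears in \cite{AC}, and the variables $(s,y)\in(0,\infty)\times\T^N$ are those of \cite{GM}.

Section~\ref{sec:tools} contains the first two steps and Section~\ref{sec:layer} the third. Sections~\ref{sec:noncritical} and \ref{sec:critical} treat the noncritical and critical regimes, and Section~\ref{sec:resolvent} proves Theorem~\ref{thm:resolvent}.

\section{Ground states and common analytical tools}\label{sec:tools}

\subsection{Preliminary estimates}

An unmarked norm is an $L^2$ norm, taken over $\OmE$ for elements of $V_\eps$. Let $d$ be the signed distance to $\partial\Om$, positive in $\Om$. Extension cell by cell gives a linear map $P_\eps:V_\eps\to H_0^1(O_\eps)$ with $\|\nabla P_\eps v\|_{L^2(\Om)}\le C\|\nabla v\|$; see \cite[Lemma~2.3]{Douanla}. We identify $v$ with $P_\eps v$ when values in the holes are needed. Hardy's inequality gives $\|v/d\|_{L^2(\Om)}\le C\|\nabla v\|$.

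Elements of $V_\eps$ extend by zero to $H^1(\eps\W)$. Conversely, an element of $H^1(\eps\W)$ supported in $\{d\ge s_0\eps\}$ belongs to $V_\eps$, since its support meets only complete cells.

Let $g$ and $h$ be bounded periodic functions on $Y$ and $\Gamma$. The $W^{1,1}$ Poincar\'e and trace inequalities, applied to $uv$ in each cell, give
\begin{equation}\label{eq:average}
 \Bigl|\int_\Om g^\eps uv+\eps\int_{\Gamma_\eps}h^\eps uv\,dS-\Bigl(\int_Yg+\int_\Gamma h\,dS\Bigr)\int_\Om uv\Bigr|
 \le C\eps(\|g\|_\infty+\|h\|_\infty)\|u\|_{H^1}\|v\|_{H^1}
\end{equation}
for $u,v\in H^1_0(O_\eps)$. If $h=0$, this holds for all $u,v\in H_0^1(\Om)$.

The next lemma replaces the Schauder estimates of \cite{Douanla}. The reflection argument is that of Nittka \cite{Nittka}.

\begin{lemma}\label{lem:moser}
Let $B$ satisfy \textup{(H1)}, let $c,\varrho,F,f,h$ be bounded, let $U$ be a bounded open set and let $K\subset U$ be compact. Suppose that $w\in H^1(U\cap\W)$ satisfies
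\[
 \int_\W(B\nabla w-F)\cdot\nabla\psi+\int_\W(cw-f)\psi+\int_{\partial\W}(\varrho w-h)\psi\,dS=0\qquad\forall\psi\in C_c^\infty(U).
\]
Then $\sup_{K\cap\W}|w|\le C(\|w\|_{L^2(U\cap\W)}+\|F\|_\infty+\|f\|_\infty+\|h\|_\infty)$. If $F,f,h$ vanish, $w\ge0$ and $U\cap\W$ is connected, then $\sup_{K\cap\W}w\le C\inf_{K\cap\W}w$. The constants depend on $B,c,\varrho$ only through their bounds.
\end{lemma}

\begin{proof}
Flatten $\partial\W$ locally by a bi-Lipschitz map. For bounded $\varrho(z')$ and compactly supported $\varphi\in W^{1,1}$,
\[
 \int_{\{z_N=0\}}\varrho\varphi\,dz'=-\int_{\{z_N>0\}}\varrho(z')\,\partial_N\varphi\,dz.
\]
Hence the surface terms become volume terms of lower order with bounded coefficients. The even reflection of $w$ solves a uniformly elliptic equation with bounded coefficients and data in a full neighborhood. Apply the interior sup bound and Harnack inequality \cite[Theorems~8.17 and 8.20]{GT} on a finite cover.
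\end{proof}

In particular, the correctors $\chi^j$ and $\chi^0$ are bounded.

\subsection{Ground states and exact factorization}

\begin{lemma}\label{lem:ground}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The nonnegative maximizer $\theta_t$ in \eqref{eq:G} exists and is unique. For $t,t'$ in a bounded set, $C^{-1}\le\theta_t\le C$ and $\|\theta_t-\theta_{t'}\|_\infty\le C|t-t'|$. The function $G$ is convex and locally $C^{1,1}$, with $G'(t)=b_Y(\theta_t)$.
\item If $m\ne0$, then $G(t_\sigma)=0$ and $\sigma m_\sigma=\sigma G'(t_\sigma)>0$.
\item If $m=0$, then $\nu>0$, $t_\pm=0$ and, as $t\to0$,
\[
 \|\theta_t-1-t\chi^0\|_\infty=O(t^2),\qquad G(t)=\nu^2t^2+\varkappa t^3+O(t^4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $|b_Y(\theta)|\le C\|\theta\|\,\|\theta\|_{H^1}$ and compactness of the trace give a maximizer, and its absolute value $\theta_t$ is again one. The function $G$ is a finite supremum of affine functions, so it is convex and locally Lipschitz. The Euler equation is
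\begin{equation}\label{eq:euler}
 a_Y(\theta_t,\psi)=t\,b_Y(\theta_t,\psi)-G(t)\langle\theta_t\psi\rangle .
\end{equation}
Lemma~\ref{lem:moser} gives the two-sided bound.

Let $\psi$ be smooth and periodic. Test the equations for $\theta_t$ and $\theta_{t'}$ with $\theta_{t'}\psi$ and $\theta_t\psi$ respectively, and subtract. The ratio $z=\theta_t/\theta_{t'}$ satisfies
\begin{equation}\label{eq:ratio}
 \int_{\Ys}A_{t'}\nabla z\cdot\nabla\psi=(t-t')\,b_Y(\theta_t\theta_{t'},\psi)-(G(t)-G(t'))\langle\theta_t\theta_{t'}\psi\rangle .
\end{equation}
The data are $O(|t-t'|)$ in $L^\infty$. The energy estimate and Lemma~\ref{lem:moser} give $\|z-\langle z\rangle\|_\infty\le C|t-t'|$. The normalization forces $\inf z\le1\le\sup z$. This proves uniqueness and the Lipschitz bound. Taking $\psi=1$ in \eqref{eq:ratio} gives the formula for $G'$, and (a) follows.

We have $\theta_0=1$, $G(0)=0$ and $G'(0)=m$. Since $b_Y$ takes both signs, $G(t)\to\infty$ as $|t|\to\infty$. If $m\neq0$, then $\min G<0$, and (b) follows from convexity.

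Let $m=0$. If $\nu=0$, then $b_Y(1,\cdot)=0$, contrary to (H2). The function $w=\theta_t-1-t\chi^0$ satisfies
\[
 a_Y(w,\psi)=t\,b_Y(\theta_t-1,\psi)-G(t)\langle\theta_t\psi\rangle,\qquad
 \langle w\rangle=-\tfrac12\langle(\theta_t-1)^2\rangle .
\]
By (a) these data are $O(t^2)$, so $w=O(t^2)$ in $H^1\cap L^\infty$. Insert $\theta_t=1+t\chi^0+w$ in $G(t)=tb_Y(\theta_t)-a_Y(\theta_t)$. Since $b_Y(1,\chi^0)=\nu^2$ and $b_Y(1,w)=a_Y(\chi^0,w)$, we obtain the expansion of $G$. Convexity then gives $t_\pm=0$.
\end{proof}

For a positive pair, put
\[
 \fa_\eps(u,v)=\int B^\eps\nabla u\cdot\nabla v,\qquad
 \fp_\eps(u,v)=\int p^\eps uv,\qquad
 \fa_0(u,v)=\int\Bh\nabla u\cdot\nabla v .
\]
Let $\mu_{\eps,k}$ be the eigenvalues of $\fa_\eps$ relative to $\fp_\eps$ on $V_\eps$, and $\mu_k$ those of $\cL$. For the pair $(A_t,p_t)$ we write $\mu_{\eps,k}(t)$. The min--max principle and Lemma~\ref{lem:ground}(a) give, for all $\eps$ and $k$, and for $t,t'$ in a bounded set,
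\begin{equation}\label{eq:lip}
 |\log\mu_{\eps,k}(t)-\log\mu_{\eps,k}(t')|\le C|t-t'| .
\end{equation}

The indefinite problem now reduces to a scalar equation.

\begin{lemma}\label{lem:factor}
Multiplication by $\theta_t^\eps$ is an automorphism of $V_\eps$, and for $v,w\in V_\eps$,
\begin{equation}\label{eq:factor}
 \Bigl(a_\eps-\frac t{\eps^2}b_\eps\Bigr)(\theta_t^\eps v,\theta_t^\eps w)
 =\int A_t^\eps\nabla v\cdot\nabla w-\frac{G(t)}{\eps^2}\int p_t^\eps vw .
\end{equation}
If $\sigma t>0$, then
\begin{equation}\label{eq:sign}
 \sign\bigl(|t|-\eps^2|\lambda_{\eps,k}^\sigma|\bigr)=\sign\bigl(G(t)-\eps^2\mu_{\eps,k}(t)\bigr).
\end{equation}
In particular, $G(t)=\eps^2\mu_{\eps,k}(t)$ at $t=\eps^2\lambda_{\eps,k}^\sigma$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_t^\eps$ and let $v,w\in C_c^\infty(O_\eps)$. Then
\[
 a_\eps(\theta v,\theta w)=\int A_t^\eps\nabla v\cdot\nabla w+\int_{\OmE} A^\eps\nabla\theta\cdot\nabla(\theta vw).
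\]
The rescaled equation \eqref{eq:euler}, tested with $\theta vw$, gives \eqref{eq:factor}. Take $w=v$ and absorb the trace term. For fixed $\eps$ this gives $\|\nabla(\theta v)\|\le C_\eps\|v\|_{H^1}$, hence $\|v\nabla\theta\|\le C_\eps\|v\|_{H^1}$. Thus multiplication by $\theta$ and by $1/\theta$ is bounded from a dense subspace of $V_\eps$ into $V_\eps$. The first two assertions follow by density.

The two forms in \eqref{eq:factor} therefore have the same negative index and the same nullity. On the left, these count the $k$ with $\eps^2|\lambda^\sigma_{\eps,k}|<|t|$ and with equality. On the right, they count the $k$ with $\eps^2\mu_{\eps,k}(t)<G(t)$ and with equality. This is \eqref{eq:sign}.
\end{proof}

\subsection{Comparison maps in the whole space}

In the rest of this section, constants depend on the positive pair only through its upper and lower bounds. We first take $\eps=1$ and write $\fa,\fp$ for the forms on $H^1(\W)$.

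\begin{lemma}\label{lem:floquet}
There are linear maps $R:H^1(\R^N)\to H^1(\W)$ and $M:H^1(\W)\to H^1(\R^N)$, which enlarge supports by a distance at most $C$, such that
\begin{align*}
 \fa(R\phi)&\le\fa_0(\phi),&\fp(R\phi)&\ge\|\phi\|^2-C\fa_0(\phi),&\|R\phi-\phi\|^2_{L^2(\W)}&\le C\fa_0(\phi),\\
 \fa_0(Mu)&\le\fa(u),&\|Mu\|^2&\ge\fp(u)-C\fa(u),&\|Mu-u\|^2_{L^2(\W)}&\le C\fa(u).
\end{align*}
\end{lemma}

\begin{proof}
For $\xi\in[-\pi,\pi]^N$ we use the Floquet transform
\[
 \tilde f(y)=\sum_{k\in\Z^N}f(y+k)e^{-i\xi\cdot(y+k)}=\sum_{k\in\Z^N}\hat f(\xi+2\pi k)e^{2\pi ik\cdot y}.
\]
It is unitary for the normalized measure in $\xi$, commutes with periodic multipliers, and turns $\nabla$ into $\nabla+i\xi$. Let $\alpha_\xi$ and $\alpha^0_\xi$ be the resulting Hermitian cell forms for $B$ on $\Ys$ and for $\Bh$ on $Y$. It suffices to prove the six inequalities for each $\xi$. Parseval's identity gives
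\begin{equation}\label{eq:F0}
 \Bh\xi\cdot\xi\,|\hat\phi(\xi)|^2\le\alpha_\xi^0(\tilde\phi),\qquad
 |\xi|^2\|\tilde\phi\|^2+\|\tilde\phi-\hat\phi(\xi)\|^2\le C\alpha_\xi^0(\tilde\phi).
\end{equation}

We first prove the analogue for $\alpha_\xi$. For complex $v\in H^1_\#(\Ys)$, with $[v]=\int_{\Ys}pv$, we claim that
\begin{equation}\label{eq:F1}
 \Bh\xi\cdot\xi\,|[v]|^2\le(1+C|\xi|^2)\alpha_\xi(v),\qquad
 |\xi|^2\|v\|^2+\|v-[v]\|_{H^1}^2\le C\alpha_\xi(v).
\end{equation}
By Poincar\'e's inequality, $e^{i\xi\cdot y}v$ is within $C\alpha_\xi(v)^{1/2}$ of a constant $c_0$ in $H^1(\Ys)$. Comparing traces on opposite faces gives $|e^{i\xi_j}-1||c_0|\le C\alpha_\xi(v)^{1/2}$ for each $j$. This bounds $|\xi|\|v\|$, hence also $\|\nabla v\|$, and proves the second inequality.

Next let $v_\xi=1+i\chi_\xi$. Then $[v_\xi]=1$ and $(\nabla+i\xi)v_\xi=i(\xi+\nabla\chi_\xi)-\chi_\xi\xi$. Since $B$ is real and symmetric,
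\begin{equation}\label{eq:F2}
 \alpha_\xi(v_\xi)=\Bh\xi\cdot\xi+\int_{\Ys}\chi_\xi^2\,B\xi\cdot\xi=\Bh\xi\cdot\xi+O(|\xi|^4).
\end{equation}
Write $v=[v]v_\xi+w$, so that $[w]=0$. The corrector equation gives
\[
 |\alpha_\xi(v_\xi,w)|\le C|\xi|^2\|w\|_{H^1}\le C|\xi|^2\alpha_\xi(w)^{1/2}.
\]
Hence $\alpha_\xi(v)\ge|[v]|^2(\Bh\xi\cdot\xi-C|\xi|^4)$. As $|\xi|^2|[v]|^2\le C\alpha_\xi(v)$, this proves \eqref{eq:F1}.

We now choose the smoothing. For an integer $L\ge1$, let $K$ be the fourfold convolution of the normalized indicator of $(-L/2,L/2)^N$. Put
\[
 g(\xi)=\hat K(\xi)=\prod_j\Bigl(\frac{\sin(L\xi_j/2)}{L\xi_j/2}\Bigr)^4.
\]
The elementary bounds $1-x^2/3\le x^{-2}\sin^2x\le(1+x^2/3)^{-1}$ give
\begin{equation}\label{eq:g}
 1-CL^2|\xi|^2\le g^2\le(1+L^2|\xi|^2/12)^{-1}.
\end{equation}
For $k\ne0$,
\[
 \hat K(\xi+2\pi k)=g(\xi)\prod_{k_j\neq0}\Bigl(\frac{\xi_j}{\xi_j+2\pi k_j}\Bigr)^4\le Cg(\xi)|\xi|^4\prod_j(1+|k_j|)^{-4}.
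\]
Thus the transform of $K*f$ is $g(\xi)(\hat f(\xi)+r)$, where $r$ has zero mean and $\|r\|_{C^2}\le C|\xi|^4\|\tilde f\|$. The constant does not depend on $L$.

Define
\[
 R\phi=K*\phi+\sum_j\chi^j\,\partial_j(K*\phi),\qquad Mu=K*(pu).
\]
Their transforms are $g\,(\hat\phi(\xi)v_\xi+r_1)$ and $g\,([\tilde u]+r_2)$, where $\|r_1\|_{H^1}\le C|\xi|^4\|\tilde\phi\|$ and $\|r_2\|_{H^1}\le C|\xi|^4\|\tilde u\|$. By \eqref{eq:F0}--\eqref{eq:F2},
\[
 \alpha_\xi(\widetilde{R\phi})\le g^2(1+C_1|\xi|^2)\,\alpha^0_\xi(\tilde\phi),\qquad
 \alpha^0_\xi(\widetilde{Mu})\le g^2(1+C_1|\xi|^2)\,\alpha_\xi(\tilde u),
\]
with $C_1$ independent of $L$. Fix $L$ with $L^2\ge12C_1$. Then \eqref{eq:g} gives both energy inequalities.

For the masses, we have
\[
 \int_{\Ys}p|\widetilde{R\phi}|^2\ge|[\widetilde{R\phi}]|^2\ge|\hat\phi(\xi)|^2-C|\xi|^2\|\tilde\phi\|^2,\qquad
 \|\widetilde{Mu}\|^2\ge g^2|[\tilde u]|^2\ge|[\tilde u]|^2-C|\xi|^2\|\tilde u\|^2.
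\]
Moreover, $|\hat\phi(\xi)|^2=\|\tilde\phi\|^2-\|\tilde\phi-\hat\phi(\xi)\|^2$ and $|[\tilde u]|^2=\int p|\tilde u|^2-\int p|\tilde u-[\tilde u]|^2$. Finally, $\|\widetilde{R\phi}-\hat\phi(\xi)\|\le C|\xi|\|\tilde\phi\|$ and $\|\widetilde{Mu}-[\tilde u]\|\le C|\xi|\|\tilde u\|$. The remaining four inequalities follow from the second parts of \eqref{eq:F0} and \eqref{eq:F1}.
\end{proof}

\subsection{Uniform estimates for a positive pair}

\begin{proposition}\label{prop:model}
For small $\eps$ and all $k\ge1$,
\begin{equation}\label{eq:model}
 \Bigl|\frac1{\mu_{\eps,k}}-\frac1{\mu_k}\Bigr|\le C\Bigl(\frac\eps{\mu_k}+\eps^2\Bigr).
\end{equation}
Suppose that $u\in V_\eps$ solves $(\fa_\eps-z\fp_\eps)(u,v)=\int fv$ for all $v\in V_\eps$, where $f\in L^2(\OmE)$ and $z$ lies in a bounded set. Then there is $u_0\in H^1_0(\Om)$ such that
\begin{equation}\label{eq:modelres}
 \eps\|u_0\|_{H^1}+\|u-u_0\|_{L^2(\OmE)}+\|(\cL-z)u_0-f\|_{H^{-1}}\le C\eps(\|f\|+\|u\|).
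\end{equation}
\end{proposition}

\begin{proof}
Cover $\partial\Om$ by finitely many graph charts with outward axes $\mathbf e_i$. Let $X=\sum\eta_i\mathbf e_i$, where $(\eta_i)$ is a subordinate smooth partition of unity near $\partial\Om$. Within its chart, a step of length $\tau$ along $\mathbf e_i$ from a point outside $\Om$ ends at distance at least $c\tau$ from $\Om$. The symmetric statement holds for inward steps. Performing the steps $\pm\delta\eta_i(x)\mathbf e_i$ successively, the longest one last, we get for small $\delta$
\[
 d(x+\delta X(x))\le-c\delta\quad(x\notin\Om),\qquad d(x-\delta X(x))\ge c\delta\quad(x\in\overline\Om).
\]
The maps $\Psi_\pm=\mathrm{id}\pm\delta X$ are diffeomorphisms. Composition with them or with their inverses changes $\|\phi\|^2$ and $\fa_0(\phi)$ by factors $1+O(\delta)$, and changes $\phi$ by $O(\delta)\|\nabla\phi\|$ in $L^2$.

Let $R_\eps,M_\eps$ be the maps of Lemma~\ref{lem:floquet} rescaled to period $\eps$, and let $\delta$ be a large fixed multiple of $\eps$. By the support properties,
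\[
 \mathcal R\phi=R_\eps(\phi\circ\Psi_-^{-1})\in V_\eps\quad(\phi\in H^1_0(\Om)),\qquad
 \mathcal Mu=(M_\eps u)\circ\Psi_+\in H_0^1(\Om)\quad(u\in V_\eps).
\]
These maps satisfy
\begin{align*}
 \fa_\eps(\mathcal R\phi)&\le(1+C\eps)\fa_0(\phi),&
 \fp_\eps(\mathcal R\phi)&\ge(1-C\eps)\|\phi\|^2-C\eps^2\fa_0(\phi),\\
 \fa_0(\mathcal Mu)&\le(1+C\eps)\fa_\eps(u),&
 \|\mathcal Mu\|^2&\ge(1-C\eps)\fp_\eps(u)-C\eps^2\fa_\eps(u),
\end{align*}
as well as $\|\mathcal R\phi-\phi\|_{L^2(\OmE)}\le C\eps\|\nabla\phi\|$ and $\|\mathcal Mu-u\|_{L^2(\OmE)}\le C\eps\|\nabla u\|$.

Apply $\mathcal R$ to the span of the first $k$ eigenfunctions of $\cL$. If $(1-C\eps)/\mu_k-C\eps^2>0$, then $\mathcal R$ is injective there, and the max--min principle gives
\[
 (1+C\eps)/\mu_{\eps,k}\ge(1-C\eps)/\mu_k-C\eps^2.
\]
Otherwise this inequality is trivial. The map $\mathcal M$ gives the same inequality with the two eigenvalues exchanged. This proves \eqref{eq:model}.

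Let $S_\eps f$ be the solution for $z=0$. Then $\int fS_\eps f$ is the maximum of $2\int fu-\fa_\eps(u)$ on $V_\eps$, and $\int f\cL^{-1}f$ is the maximum of $2\int f\phi-\fa_0(\phi)$ on $H^1_0(\Om)$. Testing each problem with the image of the maximizer of the other gives $|\int f(S_\eps-\cL^{-1})f|\le C\eps\|f\|^2$. Both operators are symmetric on $L^2(\OmE)$, so
\begin{equation}\label{eq:S}
 \|S_\eps f-\cL^{-1}f\|_{L^2(\OmE)}\le C\eps\|f\| .
\end{equation}
For general $z$, take $u_0=\cL^{-1}(f+zp^\eps u)$. Then $(\cL-z)u_0-f=zp^\eps(u-u_0)+z(p^\eps-1)u_0$, and \eqref{eq:modelres} follows from \eqref{eq:S} and \eqref{eq:average}.
\end{proof}

\begin{remark}\label{rem:noholes}
The proof also applies with $T=\varnothing$ and $p=1$, in which case $\mu_{\eps,k}\asymp\mu_k$. For scalar symmetric equations with measurable coefficients in a Lipschitz domain, it gives the $L^2$ rate \eqref{eq:S} without the logarithms of \cite{KLS12,Xu}. It also gives $|\mu_{\eps,k}-\mu_k|\le C(\eps\mu_k+\eps^2\mu_k^2)$, which improves the bound $C\eps\mu_k^{3/2}$ of \cite{KLS13} throughout the range $1\ll\mu_k\ll\eps^{-2}$.
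\end{remark}

\section{Two-scale convergence in the boundary layer}\label{sec:layer}

In this section we assume (H5) and fix a positive pair $(B,p)$. Limits are taken along an arbitrary sequence $\eps\to0$.

\subsection{Convergence in boundary strips}

By a partition of unity, integrals over $\{0<d<L\eps\}$ reduce to finitely many graph charts. In a chart with inward axis $\mathbf e$, write
\begin{equation}\label{eq:chart}
 x=x_0+\eps s\,\mathbf e/|n(x_0)\cdot\mathbf e|,\qquad x_0\in\partial\Om,\qquad dx=\eps\,ds\,dS(x_0).
\end{equation}
Where the graph is differentiable, $d(x_0+\eps z)/\eps\to-n(x_0)\cdot z$ locally uniformly in $z$. The rescaled nearest boundary points converge to the projection on the tangent plane. Hence, for almost every $(x_0,s)$,
\begin{equation}\label{eq:blow}
 d(x)/\eps\to s,\qquad\nabla d(x)\to-n(x_0).
\end{equation}
Moreover, for $f\in L^1(dS\,ds;C(\T^N))$,
\begin{equation}\label{eq:equi}
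 \iint f(x_0,s,x/\eps)\,ds\,dS\longrightarrow\iiint f(x_0,s,y)\,dy\,ds\,dS .
\end{equation}
By density, it suffices to show that $\int f_1(x_0)e^{2\pi ik\cdot x_0/\eps}dS\to0$ for $f_1\in L^1(\partial\Om)$ and $k\in\Z^N\setminus\{0\}$. By (H5), the tangential gradient of $k\cdot x_0$ is nonzero almost everywhere. The coarea formula shows that the image of $f_1\,dS$ under this function has an $L^1$ density, and the Riemann--Lebesgue lemma applies.

Let $\mathsf X=\partial\Om\times(0,\infty)\times\T^N$. For $F\in C_c(\R^N\times(0,\infty)\times\T^N)$ put $F^{[\eps]}(x)=F(x,d(x)/\eps,x/\eps)$. By \eqref{eq:blow} and \eqref{eq:equi}, $\eps^{-1}\int F^{[\eps]}\to\int_{\mathsf X}F$.

A bounded family $f_\eps$ in $L^2(\Om,\eps^{-1}dx)$ \emph{converges weakly} to $f\in L^2(\mathsf X)$ if $\eps^{-1}\int f_\eps F^{[\eps]}\to\int_{\mathsf X}fF$ for all such $F$. It \emph{converges strongly} if the norms also converge. The usual three properties follow from the Riesz theorem and the density of test functions: bounded families have weakly convergent subsequences, the norm is lower semicontinuous, and scalar products of a weakly and a strongly convergent family converge.

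Let $\iota_\eps$ be the indicator of the union of the incomplete cells, and $\iota$ the indicator of $\{h_{n(x_0)}(s,y)\le0\}$ in $\mathsf X$.

\begin{lemma}\label{lem:strong}
Suppose that $f_\eps$ vanishes outside $\{0<d<L\eps\}$, that $\eps^{N-1}\sum_{\rm cells}\sup|f_\eps|^2\le C$, and that $f_\eps\to f(x_0,s)$ in $L^2(dS\,ds)$ in each chart. Then $g^\eps f_\eps\to gf$ and $\iota_\eps g^\eps f_\eps\to\iota gf$ strongly, for every $g\in L^2_\#(Y)$.
\end{lemma}

\begin{proof}
Since $\eps^{-1}\int|g^\eps f_\eps|^2\le C\|g\|^2_{L^2(Y)}$, we may assume $g\in C_c(Y)$. The first assertion then follows from \eqref{eq:equi}.

If $y\in Y$ is the fractional part of $x/\eps$, the closed cell containing $x$ is $x+\eps(\overline Y-y)$. For almost every $(x_0,s)$, the minimum of $d/\eps$ on it is $h_n(s,y)+o(1)$. The cell is complete exactly when this minimum is positive. Thus, for each $\delta>0$, $\iota_\eps(x)$ differs from $\iota(x_0,s,y)$ only where $|h_n|\le\delta$ or on a set of vanishing measure $dS\,ds$. Approximate $\iota$ from above and below by continuous functions of $h_n$, apply \eqref{eq:equi}, and let $\delta\to0$.
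\end{proof}

\subsection{Homogenized eigenfunctions near the boundary}\label{sec:eigen}

We use the solution of the $L^2$ regularity problem \cite{JK,Verchota}; see \cite{Mitrea} for disconnected boundaries. It states that, if a harmonic function in a bounded Lipschitz domain has boundary values in $H^1(\partial\Om)$, then the nontangential maximal function of its gradient lies in $L^2(\partial\Om)$. The gradient has nontangential limits almost everywhere, whose tangential part is the gradient of the data.

Let $\cL\phi=\mu\phi$. After a linear change of variables, $\cL=-\Delta$. Since $\phi$ is bounded, it is the sum of a Newtonian potential of class $C^1(\R^N)$ and such a harmonic function. Hence the nontangential maximal function $\mathcal N$ of $\nabla\phi$ lies in $L^2(\partial\Om)$, and $\nabla\phi\to(\partial_n\phi)n$ nontangentially almost everywhere. Put $\zeta_\eps=\zeta(d/\eps)$.

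\begin{lemma}\label{lem:phi}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The restrictions of $\phi/\eps$, $\nabla\phi$ and $\eps^{j-1}\nabla^j\phi$, $j\ge2$, to $\{s_0\eps<d<L\eps\}$ satisfy the hypotheses of Lemma~\ref{lem:strong}. Their limits are $-s\,\partial_n\phi$, $n\,\partial_n\phi$ and $0$.
\item If $g\in L^1_\#(Y)$, $i,j\ge1$ and $i+j\ge4$, then $\eps^{i+j-2}\int_{\{d>s_0\eps\}}|g^\eps||\nabla^i\phi||\nabla^j\phi|=o(\eps)$.
\item If $g\in L^1_\#(Y)$ has zero mean, and $F=\partial_i\phi\,\partial_j\phi$ or $F=\eps\,\partial_i\phi\,\partial_{jl}\phi$, then $\int\zeta_\eps^2g^\eps F=o(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$ let $\Phi_j(x)=d(x)^{j-1}\sup_{B(x,d(x)/2)}|\nabla^j\phi|$. The derivatives of $\phi$ solve the same equation as $\phi$. For $j\ge2$ and any constant vector $\mathbf a$, interior estimates therefore give
\[
 \Phi_j(x)\le C\sup_{B(x,3d(x)/4)}|\nabla\phi-\mathbf a|+Cd(x)^2|\mathbf a| .
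\]
Along the segments \eqref{eq:chart} we thus have $\Phi_j\le C\mathcal N(x_0)$ for all $j$; for $j=0$, integrate $\nabla\phi$ from $x_0$. Taking $\mathbf a=\nabla\phi(x_0)$ shows that $\Phi_j\to0$ as $x\to x_0$ when $j\ge2$. By dominated convergence, $r^{-1}\int_{\{0<d<r\}}\Phi_j^2$ is bounded for $r>0$, and tends to $0$ with $r$ if $j\ge2$.

A cell meeting $\{d>s_0\eps\}$ lies in $B(x,d(x)/2)$ for each of its points $x$. This gives the cellwise bound in (a), and the limits follow by dominated convergence. It also bounds the expression in (b) by
\[
 \|g\|_{L^1}\int_{\{d>\eps\}}(\eps/d)^2\Phi_i\Phi_j\le C\eps\sum_{l\ge1}2^{-l}\varpi(2^l\eps),\qquad
 \varpi(r)=\frac1r\int_{\{0<d<r\}}\Phi_i\Phi_j.
\]
Since $\varpi$ is bounded and tends to $0$ at $0$, this proves (b).

For (c), write $g=\Delta\varphi$ on the torus. Here $\varphi\in W^{1,1}_\#$, because the periodic Green function is in $W^{1,1}$. Two integrations by parts give
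\[
 \int\zeta_\eps^2g^\eps F=-\eps\int F(\nabla\varphi)^\eps\cdot\nabla\zeta_\eps^2
 +\eps^2\int\varphi^\eps\nabla\zeta_\eps^2\cdot\nabla F+\eps^2\int\varphi^\eps\zeta_\eps^2\Delta F .
\]
The last term is $o(\eps)$ by (b). The other two are strip integrals. To each, divided by $\eps$, apply (a) and Lemma~\ref{lem:strong}, writing the periodic $L^1$ factor as a product of two $L^2$ functions. The first limit is zero because $\nabla\varphi$ has zero mean. The second is zero because each term of $\eps\nabla F$ contains a factor $\eps^{j-1}\nabla^j\phi$ with $j\geq2$.
\end{proof}

\subsection{The boundary-layer energy}

Set $W=\phi+\eps\sum_j(\chi^j)^\eps\partial_j\phi$ and $w_n(s,y)=\chi_n(y)-s$. Note that $B\nabla_nw_n=J_n$. By Lemmas~\ref{lem:strong} and \ref{lem:phi}, on $\{s_0<d/\eps<s_0+1\}$ we have the strong convergences
\begin{equation}\label{eq:W}
 W/\eps\to(\partial_n\phi)\,w_n,\qquad\nabla W\to(\partial_n\phi)\nabla_nw_n .
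\end{equation}
They persist after multiplication by $B^\eps$, $\zeta_\eps$ or $\eps\nabla\zeta_\eps$, whose limits are $B$, $\zeta$ and $\nabla_n\zeta$. Define
\[
 \ell_\eps(v)=\int B^\eps\nabla\zeta_\eps\cdot(W\nabla v-v\nabla W),\qquad
 \ell_n(V)=\int_0^\infty\!\!\int_{\Ys}B\nabla_n\zeta\cdot(w_n\nabla_nV-V\nabla_nw_n),
\]
and $\mathsf j(n)=\inf_{V\in\mathcal D_n}\bigl(\fa_n(V)+2\ell_n(V)\bigr)$.

To relate $\mathsf j$ to \eqref{eq:gamma}, consider
\[
 \mathcal E_n(Z)=\int_0^\infty\Bigl(\int_{\Ys}B\nabla_nZ\cdot\nabla_nZ\,dy-\Bh n\cdot n\Bigr)ds,\qquad Z=\zeta w_n+V,\quad V\in\mathcal D_n.
\]
For $\beta$ vanishing at large $s$, the corrector equation gives $\iint J_n\cdot\nabla_n\beta=\int_{\Ys}(J_n\cdot n)\,\beta(0,y)\,dy$. The choice $\beta=\zeta V$ shows that $\mathcal E_n(Z)=\mathcal E_n(\zeta w_n)+2\ell_n(V)+\fa_n(V)$. The choice $\beta=Z-w_n$ shows that $\mathcal E_n(Z)=\fa_n(Z-w_n)-2\mathsf c(n)$. Therefore
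\begin{equation}\label{eq:j}
 \mathcal E_n(\zeta w_n)+\mathsf j(n)=\mathsf e(n)-2\mathsf c(n).
\end{equation}
As $\mathsf j\le0\le\mathsf e$, both functions are bounded. They are upper semicontinuous, since an element of $\mathcal D_n$ belongs to $\mathcal D_{n'}$ for $n'$ near $n$.

\begin{proposition}\label{prop:layer}
Let $v_\eps$ minimize $\mathcal F_\eps(v)=\fa_\eps(v)+2\ell_\eps(v)$ on $V_\eps$. Then
\[
 \eps^{-1}\mathcal F_\eps(v_\eps)\longrightarrow\mathcal I:=\int_{\partial\Om}\mathsf j(n)|\partial_n\phi|^2\,dS,\qquad
 \|\nabla v_\eps\|=O(\eps^{1/2}),\qquad\|v_\eps\|=o(\eps^{1/2}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:W} and Hardy's inequality, $|\ell_\eps(v)|\le C\eps^{1/2}\|\nabla v\|$. This gives the gradient bound.

We first prove the lower bound. Along a subsequence, $v_\eps/d$ and $\nabla v_\eps$ converge weakly to limits that we denote by $V/s$ and $\Xi$. Integrate $\nabla v_\eps\cdot F^{[\eps]}$ by parts for smooth $F$, and use \eqref{eq:blow}. This shows that $\Xi(x_0,\cdot)=\nabla_{n(x_0)}V(x_0,\cdot)$ for almost every $x_0$.

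Let $\delta_T(y)=\dist(y,T)$ for $y\in Y$. In an incomplete cell $v_\eps$ vanishes on the hole. The Hardy and Poincar\'e inequalities in that cell therefore give
\[
 \int\iota_\eps\,(v_\eps/\eps)^2(\delta_T^\eps+\delta)^{-2}\le C\|\nabla v_\eps\|^2\le C\eps,
\]
uniformly in $\delta>0$. Pass to the limit using Lemma~\ref{lem:strong}, and then let $\delta\to0$. We obtain $\iota V=0$ for $y\in T$, and $\iota V/\delta_T\in L^2$ for $y\in\Ys$.

For almost every $x_0$, we claim that $V=V(x_0,\cdot)$ is a limit of elements of $\mathcal D_n$ in the norm $\|\nabla_nV\|+\|V/s\|$. Since $V/s\in L^2$, we may first cut $V$ off near $s=0$ and $s=\infty$. Let $\eta_\delta\in C_c^\infty(Y)$ equal $1$ where $\delta_T<\delta$ and $0$ where $\delta_T>2\delta$, with $|\nabla\eta_\delta|\le C/\delta$. Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Subtract $V\eta_\delta\,\vartheta(h_n/\delta')$ from $V$. Because $\nabla_nh_n=0$, the gradient of the subtracted term tends to $\iota(\eta_\delta\nabla_nV+V\nabla\eta_\delta)$ as $\delta'\to0$. By the preceding paragraph, this tends to $0$ with $\delta$, and so does $\iota V\eta_\delta$. What remains vanishes near $\{y\in\overline T,\ h_n\le0\}$, and mollification proves the claim.

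Lower semicontinuity, \eqref{eq:W} and homogeneity now give
\[
 \liminf\eps^{-1}\mathcal F_\eps(v_\eps)\ge\int_{\partial\Om}\bigl(\fa_n(V)+2\,\partial_n\phi\;\ell_n(V)\bigr)dS\ge\mathcal I .
\]

For the upper bound, fix $\delta>0$. Given $V\in\mathcal D_n$, there is $\eta\in C_c^\infty(Y)$, equal to $1$ near $\overline T$, such that $\eta V$ vanishes near $\{h_{n'}\le0\}$ for all $n'$ close to $n$. By Lusin's theorem, $n$ and $\mathsf j(n)$ are continuous on a compact subset of $\partial\Om$ whose complement has arbitrarily small measure. A finite cover of this subset provides disjoint measurable sets $\Sigma_i$ and pairs $(V_i,\eta_i)$, admissible in the above sense for all normals on $\Sigma_i$, such that
\begin{equation}\label{eq:nearopt}
 \sum_i\int_{\Sigma_i}\bigl(\fa_n(V_i)+2\ell_n(V_i)\bigr)|\partial_n\phi|^2\,dS<\mathcal I+\delta .
\end{equation}
For $f_i\in C_c^\infty(\R^N)$ put
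\[
 v'_\eps=\eps\sum_if_i\,V_i^{[\eps]}\,(1-\iota_\eps\eta_i^\eps).
\]
This function is Lipschitz and has compact support in $O_\eps$, so it belongs to $V_\eps$. By Lemma~\ref{lem:strong}, $v'_\eps/\eps$ and $\nabla v'_\eps$ converge strongly to $V'=\sum f_iV_i(1-\iota\eta_i)$ and $\nabla_nV'$. Thus $\eps^{-1}\mathcal F_\eps(v'_\eps)$ has a limit, which is a continuous function of $(f_i)$ in $L^2(\partial\Om)$. At $f_i=\mathbf 1_{\Sigma_i}\partial_n\phi$, this function equals the left side of \eqref{eq:nearopt}. We can therefore choose smooth $f_i$ for which the limit is less than $\mathcal I+\delta$. This proves convergence of the minima.

Finally, $\fa_\eps(v_\eps-v'_\eps)=\mathcal F_\eps(v'_\eps)-\mathcal F_\eps(v_\eps)\le\delta\eps$ for small $\eps$, while $|v'_\eps|\le C_\delta\eps$. Poincar\'e's inequality gives $\limsup\eps^{-1}\|v_\eps\|^2\le C\delta$, and $\delta$ is arbitrary.
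\end{proof}

\subsection{Quasimodes and the first-order term}

Put $\fq_\eps=\fa_\eps-\mu\fp_\eps$. The function $U_\eps\phi=\zeta_\eps W+v_\eps\in V_\eps$ depends linearly on $\phi\in E$.

\begin{proposition}\label{prop:quasi}
For $\phi\in E$, uniformly in $v\in V_\eps$,
\[
 |\fq_\eps(U_\eps\phi,v)|\le o(\eps^{1/2})\|\nabla v\|,\qquad
 \fq_\eps(U_\eps\phi)=\eps\int_{\partial\Om}\gamma(n)|\partial_n\phi|^2\,dS+o(\eps).
\]
\end{proposition}

\begin{proof}
We sum over repeated indices. The field $J_{e_j}-\Bh e_j\in L^2_\#(Y)^N$ has zero divergence and zero mean. Hence its $i$th component is $\partial_l\Psi^j_{il}$, with $\Psi^j\in H^1_\#(Y)$ antisymmetric. For $w=\zeta_\eps v$, the equation for $\phi$ and an integration by parts give
\[
 \fq_\eps(W,w)=\eps\int\bigl(\chi^jB_{il}-\Psi^j_{il}\bigr)^\eps\partial_{jl}\phi\,\partial_iw
 -\mu\int(p^\eps-1)\phi w-\eps\mu\int(p\chi^j)^\eps\partial_j\phi\,w .
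\]
By Hardy's inequality, $\|w\|_{H^1}\le C\|\nabla v\|$. Lemma~\ref{lem:phi}(b) and \eqref{eq:average} then give $|\fq_\eps(W,\zeta_\eps v)|\le o(\eps^{1/2})\|\nabla v\|$. Moreover,
\[
 \fq_\eps(\zeta_\eps W,v)=\fq_\eps(W,\zeta_\eps v)+\ell_\eps(v),\qquad\fa_\eps(v_\eps,v)=-\ell_\eps(v).
\]
Together with Proposition~\ref{prop:layer}, these identities prove the first assertion and give
\begin{equation}\label{eq:q1}
 \fq_\eps(U_\eps\phi)=\fq_\eps(\zeta_\eps W)+\eps\mathcal I+o(\eps).
\end{equation}

It remains to expand $\fq_\eps(\zeta_\eps W)$. Write $p-1=\Div H$, with $H$ bounded, periodic and of zero mean. Then
\[
 \fp_\eps(\zeta_\eps W)=\int(\zeta_\eps\phi)^2-\eps\int H^\eps\cdot\nabla(\zeta_\eps\phi)^2+2\eps\int(p\chi^j)^\eps\zeta_\eps^2\phi\,\partial_j\phi+O(\eps^2)=\int_\Om\phi^2+o(\eps).
\]
Here we used that $H^\eps$ and $(p\chi^j)^\eps$ tend weakly$^*$ to zero in $L^\infty$. We also used that $\zeta_\eps\phi\to\phi$ in $H^1$ and $\int(1-\zeta_\eps^2)\phi^2=O(\eps^2)$, both by Hardy's inequality.

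For the energy, expand $\nabla W=(e_j+\nabla\chi^j)^\eps\partial_j\phi+\eps(\chi^j)^\eps\nabla\partial_j\phi$. With $c_{ijl}=\int_{\Ys}\chi^jJ_{e_i}\cdot e_l$, Lemma~\ref{lem:phi}(b),(c) gives
\[
 \int\zeta_\eps^2B^\eps\nabla W\cdot\nabla W=\int\zeta_\eps^2\Bh\nabla\phi\cdot\nabla\phi+2\eps c_{ijl}\int\zeta_\eps^2\,\partial_i\phi\,\partial_{jl}\phi+o(\eps).
\]
By dominated convergence in the charts, the first integral on the right equals
\[
 \mu\int_\Om\phi^2-\eps\int_0^\infty(1-\zeta^2)\,ds\int_{\partial\Om}\Bh n\cdot n\,|\partial_n\phi|^2\,dS+o(\eps).
\]
In the second we use the identity
\[
 2\partial_i\phi\,\partial_{jl}\phi=\partial_j(\partial_i\phi\,\partial_l\phi)+\partial_l(\partial_i\phi\,\partial_j\phi)-\partial_i(\partial_j\phi\,\partial_l\phi)
\]
and move the outer derivatives onto $\zeta_\eps^2$. This shows that $2\int\zeta_\eps^2\,\partial_i\phi\,\partial_{jl}\phi\to\int_{\partial\Om}n_in_jn_l|\partial_n\phi|^2dS$. Note that $c_{ijl}n_in_jn_l=\mathsf c(n)$.

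The remaining terms of $\fa_\eps(\zeta_\eps W)$ contain $\nabla\zeta_\eps$. By \eqref{eq:W} they equal
\[
 \eps\int_{\mathsf X}|\partial_n\phi|^2\bigl(B\nabla_n(\zeta w_n)\cdot\nabla_n(\zeta w_n)-\zeta^2B\nabla_nw_n\cdot\nabla_nw_n\bigr)+o(\eps).
\]
Adding these contributions, we find
\[
 \fq_\eps(\zeta_\eps W)=\eps\int_{\partial\Om}\bigl(\mathcal E_n(\zeta w_n)+\mathsf c(n)\bigr)|\partial_n\phi|^2\,dS+o(\eps).
\]
The second assertion follows from \eqref{eq:q1} and \eqref{eq:j}.
\end{proof}

The critical regime requires a perturbation of the pair of order $\eps$, which we include in the conclusion.

\begin{theorem}\label{thm:modelnext}
Let $g_\eps\to g$ in $L^\infty_\#(\Ys)$ with $\int_{\Ys}pg_\eps=0$. Let $\tilde\mu_{\eps,j}$ be the eigenvalues on $V_\eps$ of the pair $(1+\eps g_\eps)(B,p)$. For every cluster of $\cL$,
\[
 \tilde\mu_{\eps,k+i-1}=\mu+\eps\omega_i+o(\eps),\qquad1\le i\le r.
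\]
Here $\omega_1\le\dots\le\omega_r$ are the eigenvalues on $E$ of
\[
 \tilde Q(\phi)=\int_\Om B_g\nabla\phi\cdot\nabla\phi+\int_{\partial\Om}\gamma(n)|\partial_n\phi|^2\,dS,\qquad
 B_g\xi\cdot\xi=\int_{\Ys}g\,J_\xi\cdot(\xi+\nabla\chi_\xi).
\]
\end{theorem}

\begin{proof}
Let $\tilde\fp_\eps$ and $\tilde\fq_\eps$ be the perturbed forms, and let $U=U_\eps\phi$. In $L^2(\OmE)$ we have $U-\phi\to0$ and $\nabla U-\zeta_\eps(e_j+\nabla\chi^j)^\eps\partial_j\phi\to0$. By Lemma~\ref{lem:phi}(c) and $\int pg=0$, it follows that
\[
 \tilde\fp_\eps(U)\to\|\phi\|^2,\qquad\eps^{-1}(\tilde\fq_\eps-\fq_\eps)(U)\to\int_\Om B_g\nabla\phi\cdot\nabla\phi.
\]
Proposition~\ref{prop:quasi} thus gives $\tilde\fq_\eps(U)=\eps\tilde Q(\phi)+o(\eps)$ and $\|\tilde\fq_\eps(U,\cdot)\|_{V_\eps'}=o(\eps^{1/2})$.

Let $\Pi$ be the spectral projector for the indices $k,\dots,k+r-1$. By \eqref{eq:model}, the other eigenvalues stay away from $\mu$. Expanding in eigenfunctions, we get $\|\nabla(U-\Pi U)\|=o(\eps^{1/2})$. Orthogonality then gives $\tilde\fq_\eps(\Pi U)=\tilde\fq_\eps(U)+o(\eps)$.

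For small $\eps$, the map $\phi\mapsto\Pi U_\eps\phi$ is therefore an isomorphism from $E$ onto the range of $\Pi$. The pullbacks of $\tilde\fp_\eps$ and $\tilde\fq_\eps/\eps$ converge to $\|\cdot\|^2$ and $\tilde Q$. Their relative eigenvalues are $(\tilde\mu_{\eps,k+i-1}-\mu)/\eps$, which proves the theorem.
\end{proof}

\section{Noncritical regimes: uniform estimates and optimality}\label{sec:noncritical}

\subsection{Regular and factorized branches}

\begin{proof}[Proof of Theorem~\ref{thm:noncritical}]
Put $t=\eps^2\lambda_{\eps,k}^\sigma$ and $\tau=t-t_\sigma$. By Lemma~\ref{lem:factor}, $G(t)=\eps^2\mu_{\eps,k}(t)>0$, so $\sigma\tau>0$. We claim that
\begin{equation}\label{eq:reduce}
 \Bigl|\frac{\eps^2}{m_\sigma\tau}-\frac1{\mu_{\eps,k}(t_\sigma)}\Bigr|\le C\eps^2 .
\end{equation}
Suppose first that $|\tau|\le1$. Lemma~\ref{lem:ground} gives $0<m_\sigma\tau\le G(t)\le m_\sigma\tau+C\tau^2$. Hence $\eps^2/(m_\sigma\tau)$ is within $C\eps^2$ of $\eps^2/G(t)=1/\mu_{\eps,k}(t)$. By \eqref{eq:lip}, the latter is within $C|\tau|\eps^2/G(t)\le C\eps^2$ of $1/\mu_{\eps,k}(t_\sigma)$.

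If $|\tau|>1$, apply \eqref{eq:sign} at $t'=t_\sigma+\sigma$. It gives $\eps^2\mu_{\eps,k}(t')>G(t')\ge|m_\sigma|$. By \eqref{eq:lip}, both terms in \eqref{eq:reduce} are then $O(\eps^2)$. This proves the claim.

Estimate \eqref{eq:main1} follows from \eqref{eq:reduce} and \eqref{eq:model}. For fixed $k$, \eqref{eq:reduce} says that
\begin{equation}\label{eq:reduce2}
 m_\sigma(\lambda^\sigma_{\eps,k}-t_\sigma\eps^{-2})=\mu_{\eps,k}(t_\sigma)+O(\eps^2).
\end{equation}
Theorem~\ref{thm:modelnext} with $g_\eps=0$ now gives \eqref{eq:main1b}.
\end{proof}

\subsection{Optimality of the rates}

We first show that the Dirichlet holes make the layer energy strictly positive.

\begin{lemma}\label{lem:positive}
If $n$ is not a multiple of an integer vector, then $\mathsf e(n)>0$.
\end{lemma}

\begin{proof}
Let $\alpha_0=\max_{\overline Y}n\cdot y$. For small $\delta$, the set $Y_\delta=(\delta,1-\delta)^N\setminus\overline T$ is connected, and $n\cdot y\le\alpha_0-\delta$ on it. Since $n\cdot\Z^N$ is dense in $\R$, there is $k\in\Z^N$ with $0<n\cdot k<\delta/2$. Join $Y_\delta$ to $k+Y_\delta$ by a finite chain of overlapping balls in $\W\cap\{n\cdot y<\alpha_0-\delta/2\}$. To do so, start from the vertex of each cell where $n\cdot y$ is least, descend along lattice edges, and connect the two paths along edges at a sufficiently low level. Let $\mathcal O$ be the resulting connected set.

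Let $\beta=(1-\zeta)(s-\chi_n)+V$ with $V\in\mathcal D_n$. For $\alpha_0-\delta/2<\alpha<\alpha_0$, put $\beta_\alpha(y)=\beta(\alpha-n\cdot y,y)$ on $\mathcal O$. Its gradient is $\nabla_n\beta$. On both $\Gamma$ and $k+\Gamma$ we have $h_n\le0$, so $\beta_\alpha=\alpha-n\cdot y-\chi_n$ there. The means of $\beta_\alpha$ on these two surfaces differ by $n\cdot k$. The Poincar\'e and trace inequalities give $\int_{\mathcal O}|\nabla\beta_\alpha|^2\ge c>0$, independently of $V$ and $\alpha$. Since $\mathcal O$ meets finitely many cells, integration in $\alpha$ gives a positive lower bound for $\fa_n(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)} and \textup{(ii)}]
In a ball, the normalized first eigenfunction $\phi_1$ is even about the center, while $\mathsf c$ is odd. Hence $Q_\sigma(\phi_1)=\int_{\partial\Om}\mathsf e(n)|\partial_n\phi_1|^2dS$. This is positive by Lemma~\ref{lem:positive} and Hopf's lemma. When $m=0$, the two constant terms in \eqref{eq:main2b} differ by $Q(\phi_1)/(\nu\sqrt{\mu_1})$. This proves (i).

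For (ii), take densities $(q_0,\rho)$ satisfying (H2) with zero effective mass, and let $q=q_0+m/|\Ys|$ with $m>0$ small. This change adds $mt$ to $G$ and leaves $\theta_t$, $\mu_{\eps,k}(t)$ and $\mu_k=\mu_k^+$ unchanged. Thus $G(t)=mt+\nu^2t^2+O(t^3)$, with $\nu>0$ independent of $m$.

Along the given sequence, \eqref{eq:main1} shows that $t=\eps^2\lambda^+_{\eps,k}\sim\eps^2\mu_k/m\to0$. By Lemma~\ref{lem:factor}, \eqref{eq:lip} and \eqref{eq:model},
\[
 \Bigl|\frac{\eps^2}{G(t)}-\frac1{\mu_k}\Bigr|\le C_0\Bigl(\frac{\eps+t}{\mu_k}+\eps^2\Bigr),\qquad
 \frac{\eps^2}{G(t)}=\frac1{m\lambda_{\eps,k}^+}-\eps^2\Bigl(\frac{\nu^2}{m^2}+o(1)\Bigr),
\]
with $C_0$ independent of $m$. Therefore
\[
 \liminf\eps^{-2}\Bigl(\frac1{m\lambda_{\eps,k}^+}-\frac1{\mu_k}\Bigr)\ge\frac{\nu^2}{m^2}-C_0\Bigl(1+\frac1m\Bigr),
\]
which is positive for small $m$.
\end{proof}

\subsection{Failure of the expansion in a cube}

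\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
By \eqref{eq:reduce2}, it suffices to consider a positive pair. Suppose that the bounded quantity $(\mu_{\eps,1}-\mu_1)/\eps$ converges. Take $\eps=1/j$ with $j\in\mathbb N$. Remove the Dirichlet condition from the holes of the cells with $k_N=j-1$ and $1\le k_i\le j-2$ for $i<N$. Let $\Gamma'$ be the boundary of these holes, $V'_\eps\supset V_\eps$ the new space, and $\mu'_1\le\mu'_2\le\cdots$ its eigenvalues.

These cells are complete at the scale $\eps'=(j+1/j)^{-1}$. Dilation by $\eps'/\eps=1+O(\eps^2)$ and extension by zero therefore map $V'_\eps$ into $V_{\eps'}$. Hence $\mu_{\eps',1}\le\mu_1'+O(\eps^2)$, and our assumption gives $0\le\mu_{\eps,1}-\mu'_1=o(\eps)$.

The proof of \eqref{eq:model} applies to $V_\eps'$, so $\mu_2'-\mu_1'\ge c>0$. Let $u\ge0$ be the normalized first eigenfunction in $V_\eps$, and $u'\ge0$ its projection on the first eigenspace in $V'_\eps$. The spectral gap gives $\|\nabla(u-u')\|^2=o(\eps)$. Now $u=0$ on $\Gamma'$, and $u-u'=0$ on $\{x_N=1\}$. The cell trace and Poincar\'e inequalities therefore give $\int_{\Gamma'}|u'|^2dS=o(\eps^2)$.

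Consider a cell $\mathcal C$ of the layer $1-2\eps<x_N<1-\eps$ that meets $\{1/4<x_i<3/4,\ i<N\}$. Let $\Gamma_{\mathcal C}\subset\Gamma'$ be the boundary of the hole just above it. Caccioppoli's inequality and the Harnack inequality of Lemma~\ref{lem:moser} give $\int_{\mathcal C\cap\OmE}|\nabla u'|^2\le C\eps^{-1}\int_{\Gamma_{\mathcal C}}|u'|^2dS$. So the total energy of $u'$ in these cells is $o(\eps)$.

Let $0\le\eta\in C_c^\infty((1/4,3/4)^{N-1}\times(1/2,2))$ be nonzero somewhere on $\{x_N=1\}$. Test the equation for $u'$ with $\eta$ times a function of $x_N$ that decreases linearly from $1$ to $0$ across this layer. The derivative of the cut-off contributes $\eps^{-1}\eps^{1/2}o(\eps^{1/2})=o(1)$. Classical homogenization \cite{Allaire} gives $B^\eps\nabla u\rightharpoonup\Bh\nabla\phi_1$ and $p^\eps u\rightharpoonup\phi_1$ in $L^2(\Om)$, where $\phi_1>0$ is the first eigenfunction of $\cL$. The same holds for $u'$. In the limit, $\int_\Om\Bh\nabla\phi_1\cdot\nabla\eta=\mu_1\int_\Om\phi_1\eta$. Thus $\int_{\{x_N=1\}}\eta\,\partial_N\phi_1\,dS=0$, which contradicts Hopf's lemma.
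\end{proof}

\section{Critical regime: uniform estimates and the constant term}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Put $t=\eps^2\lambda^\sigma_{\eps,k}$, so that $G(t)=\eps^2\mu_{\eps,k}(t)$. We claim that
\begin{equation}\label{eq:reducec}
 \Bigl|\frac\eps{\nu|t|}-\mu_{\eps,k}(0)^{-1/2}\Bigr|\le C\eps .
\end{equation}
For $|t|\le1$, Lemma~\ref{lem:ground}(c) and convexity give $G(t)\ge ct^2$ and $|G(t)^{-1/2}-(\nu|t|)^{-1}|\le C$. Hence $\eps/(\nu|t|)$ is within $C\eps$ of $\mu_{\eps,k}(t)^{-1/2}$. By \eqref{eq:lip}, the latter is within $C|t|\eps G(t)^{-1/2}\le C\eps$ of $\mu_{\eps,k}(0)^{-1/2}$. For $|t|>1$, \eqref{eq:sign} gives $\eps^2\mu_{\eps,k}(t')>G(t')>0$ at $t'=t/|t|$, so both terms in \eqref{eq:reducec} are $O(\eps)$.

Since $\mu_k\ge\mu_1$, estimate \eqref{eq:model} implies $|\mu_{\eps,k}(0)^{-1/2}-\mu_k^{-1/2}|\le C\eps$. Together with \eqref{eq:reducec}, this proves \eqref{eq:main2}.

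Now fix a cluster and write $\lambda^\sigma_{\eps,k+i-1}=\Lambda/\eps+l_\eps$. By \eqref{eq:main2}, $l_\eps$ is bounded. At $t=\eps\Lambda+\eps^2l_\eps$, Lemma~\ref{lem:ground}(c) gives
\[
 \eps^{-2}G(t)=\mu+\eps\bigl(2\nu^2\Lambda l_\eps+\varkappa\Lambda^3\bigr)+O(\eps^2).
\]
It also gives $\theta_t^2=1+\eps g_\eps$, where $\langle g_\eps\rangle=0$ and $g_\eps\to2\Lambda\chi^0$ uniformly. Theorem~\ref{thm:modelnext} applies to $(B,p)=(A,1/|\Ys|)$ with $B_g=\Lambda A^{(1)}$, and yields
\[
 \mu_{\eps,k+i-1}(t)=\mu+\eps\omega_i^\sigma+o(\eps).
\]
The left sides of the last two displays are equal by Lemma~\ref{lem:factor}. Solving for $l_\eps$ gives \eqref{eq:main2b}.
\end{proof}

\section{Resolvents and aligned eigenspaces}\label{sec:resolvent}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
If $t=t_\sigma+O(\eps)$, then $\theta_t=\theta_{t_\sigma}+O(\eps)$ uniformly. The variational formula for the homogenized matrix then gives $A_t^{\rm hom}=A_{t_\sigma}^{\rm hom}+O(\eps)$. So, when \eqref{eq:modelres} is applied to $(A_t,p_t)$, we may replace its homogenized operator by $\cL_\sigma$.

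For (i), let $t=\eps^2\lambda$. By Lemma~\ref{lem:ground}, $t=t_\sigma+O(\eps)$ and $G(t)/\eps^2=z+O(\eps)$. Let $u$ be a solution and $v=u/\theta_t^\eps$. By \eqref{eq:factor} and \eqref{eq:modelres}, there is $v_0\in H_0^1(\Om)$ with
\begin{equation}\label{eq:v0}
 \|v-v_0\|_{L^2(\OmE)}+\|(\cL_\sigma-z)v_0-\Theta_\eps f\|_{H^{-1}}\le C\eps(\|f\|+\|v\|).
\end{equation}
Since $\cL_\sigma-z$ is invertible, $v$ is within $C\eps(\|f\|+\|v\|)$ of $(\cL_\sigma-z)^{-1}\Theta_\eps f$. For small $\eps$ the term $\|v\|$ can be absorbed. This proves the estimate and uniqueness. Existence follows from the Fredholm alternative.

For (ii), let $\lambda_i$ be the eigenvalue of $u_i$, and put $t_i=\eps^2\lambda_i$ and $v_i=u_i/\theta^\eps_{t_i}$. By Theorems~\ref{thm:noncritical} and \ref{thm:critical}, $t_i=t_\sigma+O(\eps)$. The function $v_i$ is a normalized eigenfunction for $(A_{t_i},p_{t_i})$, with eigenvalue $\mu+O(\eps)$. In particular $\|\nabla v_i\|\le C$, and \eqref{eq:v0} holds with $z=\mu$ and $f=0$. Hence there is $\phi_i\in E$ with $\|v_i-\phi_i\|_{L^2(\OmE)}\le C\eps$. Put $g_{ij}=\int_\Om\phi_i\phi_j$. By \eqref{eq:average},
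\[
 \int_\Om v_iv_j=\int p_{t_\sigma}^\eps v_iv_j+O(\eps)=g_{ij}+O(\eps).
\]
In particular $g_{ii}=1+O(\eps)$. It suffices to show that $g_{ij}=O(\eps)$ for $i\ne j$, since orthonormalization then changes each $\phi_i$ by $O(\eps)$.

If $m\ne0$, then \eqref{eq:average} gives $0=b_\eps(u_i,u_j)=m_\sigma g_{ij}+O(\eps)$, as required.

If $m=0$, then $\theta_{t_j}=1+\eps\Lambda\chi^0+O(\eps^2)$ and $\lambda_i=\Lambda/\eps+O(1)$. Test the equation for $u_i$ with $u_j-v_j$ and use \eqref{eq:average}. For all $i,j$ we get
\[
 a_\eps(u_i,u_j)-a_\eps(u_i,v_j)=\lambda_ib_\eps\bigl(u_i,(\theta_{t_j}^\eps-1)v_j\bigr)=\Lambda^2\nu^2g_{ij}+O(\eps).
\]
The case $i=j$ shows that $\|\nabla u_i\|\le C$. Testing the equation for $v_j$ with $u_i$ then gives $a_\eps(u_i,v_j)=\mu g_{ij}+O(\eps)$. Since $\Lambda^2\nu^2=\mu$, we obtain $0=a_\eps(u_i,u_j)=2\mu g_{ij}+O(\eps)$ for $i\ne j$.
\end{proof}

\begin{remark}
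The energy-norm estimates of \cite{Douanla} use a reconstruction that requires $\phi\in H^2(\Om)$, which can fail here. A substitute is the solution $w_i\in V_\eps$ of the coercive problem $\fa_\eps(w_i,\cdot)=\mu\fp_\eps(\phi_{\eps,i},\cdot)$ for the pair at $t_\sigma$. Subtracting the equations for $v_i$ and $w_i$ gives $\|\nabla(v_i-w_i)\|\le C_k\eps$.
\end{remark}

\section{Concluding remarks}

Under (H1)--(H2) alone, the relation $G(t)=\eps^2\mu_{\eps,k}(t)$ determines both branches of \eqref{eq:P}. A simple zero of $G$ produces a noncritical branch, and a double zero produces the two critical ones. The term $\eps/\mu_k^\sigma$ in \eqref{eq:main1} comes from the outer boundary, and the term $\eps^2$ comes from the bulk.

Two points are not settled here. We give no rate for the remainders in \eqref{eq:main1b} and \eqref{eq:main2b}; this would require a quantitative form of (H5). When (H5) fails, Theorem~\ref{thm:sharp}(iii) shows that the next term need not exist, and we have not described its limit points.

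\begin{thebibliography}{99}

\bibitem{Allaire} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992), 1482--1518.

\bibitem{AC} G. Allaire and C. Conca, \emph{Boundary layers in the homogenization of a spectral problem in fluid--solid structures}, SIAM J. Math. Anal. 29 (1998), 343--379.

\bibitem{CNP} V. Chiad\`o Piat, S. A. Nazarov and A. L. Piatnitski, \emph{Steklov problems in perforated domains with a coefficient of indefinite sign}, Netw. Heterog. Media 7 (2012), 151--178.

\bibitem{COV} C. Conca, R. Orive and M. Vanninathan, \emph{Bloch approximation in homogenization and applications}, SIAM J. Math. Anal. 33 (2002), 1166--1198.

\bibitem{Douanla} H. Douanla, \emph{Bulk--surface spectral homogenization with indefinite mass in periodic perforated domains}, arXiv:2610.05487.

\bibitem{Feldman} W. M. Feldman, \emph{Homogenization of the oscillating Dirichlet boundary condition in general domains}, arXiv:1303.1854.

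\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. 209 (2012), 133--178.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HessKato} P. Hess and T. Kato, \emph{On some linear and nonlinear eigenvalue problems with an indefinite weight function}, Comm. Partial Differential Equations 5 (1980), 999--1030.

\bibitem{JK} D. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{KLS12} C. E. Kenig, F. Lin and Z. Shen, \emph{Convergence rates in $L^2$ for elliptic homogenization problems}, Arch. Ration. Mech. Anal. 203 (2012), 1009--1036.

\bibitem{KLS13} C. E. Kenig, F. Lin and Z. Shen, \emph{Estimates of eigenvalues and eigenfunctions in periodic homogenization}, J. Eur. Math. Soc. 15 (2013), 1901--1925.

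\bibitem{KLSh} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Homogenization of the boundary value for the Dirichlet problem}, arXiv:1201.6683.

\bibitem{Mitrea} D. Mitrea, \emph{The method of layer potentials for non-smooth domains with arbitrary topology}, Integral Equations Operator Theory 29 (1997), 320--338.

\bibitem{Moskow} S. Moskow, \emph{A cell problem for the boundary density and approximation of boundary correctors in homogenization theory}, arXiv:2610.17026.

\bibitem{MV} S. Moskow and M. Vogelius, \emph{First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 1263--1299.

\bibitem{NPP} S. A. Nazarov, I. L. Pankratova and A. L. Piatnitski, \emph{Homogenization of the spectral problem for periodic elliptic operators with sign-changing density function}, Arch. Ration. Mech. Anal. 200 (2011), 747--788.

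\bibitem{Nguetseng} G. Nguetseng, \emph{A general convergence result for a functional related to the theory of homogenization}, SIAM J. Math. Anal. 20 (1989), 608--623.

\bibitem{Nittka} R. Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011), 860--880.

\bibitem{Prange} C. Prange, \emph{First-order expansion for the Dirichlet eigenvalues of an elliptic system with oscillating coefficients}, arXiv:1111.2517.

\bibitem{SS} G. Savar\'e and G. Schimperna, \emph{Domain perturbations and estimates for the solutions of second order elliptic equations}, J. Math. Pures Appl. 81 (2002), 1071--1112.

\bibitem{Shen} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.

\bibitem{SZ} Z. Shen and J. Zhuge, \emph{Convergence rates of eigenvalue problems in perforated domains: the case of small volume}, arXiv:2408.14278.

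\bibitem{Vanninathan} M. Vanninathan, \emph{Homogenization of eigenvalue problems in perforated domains}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 239--271.

\bibitem{Verchota} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

\bibitem{Xu} Q. Xu, \emph{Convergence rates for general elliptic homogenization problems in a bounded Lipschitz domain}, arXiv:1512.04632.

\bibitem{ZP} V. V. Zhikov and S. E. Pastukhova, \emph{Operator estimates in homogenization theory}, Russian Math. Surveys 71 (2016), 417--511.

\bibitem{Zhuge} J. Zhuge, \emph{First-order expansions for eigenvalues and eigenfunctions in periodic homogenization}, arXiv:1804.10739.

\end{thebibliography}

\end{document}
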